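\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\bist}{\mathsf{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
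\title{Optimal almost rigidity for the sharp gradient estimate of Green functions on $\RCD(0,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bist_x$ be the normalized Green distance on a non-parabolic $\RCD(0,N)$ space, so that $|\nabla\bist_x|\le1$. We show that the least value of $1-|\nabla\bist_x|$ on a sphere about $x$ is comparable, with constants depending only on $N$, to an explicit integral of volume deficits. This removes the volume growth hypothesis from the almost rigidity theorem of Honda and Peng. On $n$-manifolds, and on non-collapsed spaces, we find the optimal rate in every dimension: if $|\nabla\bist_x|(y)\ge1-\delta$ at one point $y$, then the ball about $x$ through $y$ is Gromov--Hausdorff close to a Euclidean ball, with relative error of order
\[
\delta\ \ (n=3,4),\qquad \delta^{2/3}\ \ (n=5),\qquad (\delta/|\log\delta|)^{1/2}\ \ (n=6),\qquad \delta^{1/2}\ \ (n\ge7).
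\]
The proof also gives the optimal, linear, rate in Colding's volume sphere theorem.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Colding's estimate and its stability in the smooth framework}
Let $M^n$, $n\ge3$, be a complete non-parabolic manifold with non-negative Ricci curvature, let $G_x$ be its minimal positive Green function, $\Delta G_x=-\delta_x$, and put
\[
\bist_x:=\big(n(n-2)\omega_nG_x\big)^{\frac1{2-n}},
\]
where $\omega_n$ is the volume of the unit ball of $\R^n$. Colding \cite{C12} proved that $|\nabla\bist_x|\le1$, and that equality at one point $y\ne x$ forces $M=\R^n$.

Honda and Peng \cite[Theorem 1.2]{HP} proved the corresponding almost rigidity. They assume that $|\nabla\bist_x|(y)$ is close to $1$ at a point of a fixed annulus, and that
\begin{equation}\label{major}
s/\Vol B_s(x)\le\varphi(s)\quad\text{for a fixed }\varphi\in L^1([1,\infty)).
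\end{equation}
Their proof is by compactness and gives no rate. At the end of \cite[Section 5]{HP} they ask whether \eqref{major} can be weakened to a bound on $\int_1^\infty s/\Vol B_s(x)\dd s$.

We show that no such hypothesis is needed, and we determine the rate. Let $D_r\subset\R^n$ be the ball of radius $r$ about $0$. Using the pointed Gromov--Hausdorff distance, put
\[
\Theta_x(r):=\frac1r\dist_{\rm pGH}\big((B_r(x),x),(D_r,0)\big),\qquad
\Omega_n(\delta):=\begin{cases}\delta&n=3,4,\\ \delta^{2/3}&n=5,\\ \big(\delta/\log(e/\delta)\big)^{1/2}&n=6,\\ \delta^{1/2}&n\ge7.\end{cases}
\]

\begin{theorem}[Optimal almost rigidity]\label{thm:smooth}
Let $M^n$ be as above, $y\ne x$, $r=\dist(x,y)$ and $0<\delta\le1$. If $|\nabla\bist_x|(y)\ge1-\delta$, then
\[
\Theta_x(r)\le C(n)\,\Omega_n(\delta).
\]
Conversely, for every $n\ge3$ and every sufficiently small $\delta$ there is such a triple $(M^n,x,y)$ with $\Theta_x(r)\ge c(n)\Omega_n(\delta)$, where $c(n)>0$.
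\end{theorem}

The closest quantitative result known to us is due to Huang, Luo and Zhou \cite{HLZ}. They assume an expansion $\bist_x^{2-n}=\dist_x^{2-n}+H+O_1(\dist_x)$ at the pole and prove
\[
\Theta_x(r)\le C(n)(Hr^{n-2})^{\alpha_n},\qquad\alpha_n=\frac1{88(n+1)(4n+1)}.
\]
Our results improve this to $C(n)\Omega_n(Hr^{n-2})$; see Remark \ref{rem:H}. Estimates for the distance to the nearest cone in terms of Colding's monotone quantities appear in \cite{C12,CM,BP}.

\subsection{Main results for $\RCD$ spaces}
Let $(X,\dist,\m)$ be an $\RCD(0,N)$ space with $N>2$, and fix $x\in X$. Put
\[
V(s):=\m(B_s(x)),\qquad \nu_x:=\lim_{s\to0}\frac{V(s)}{s^N},\qquad F_x(r):=\int_r^\infty\frac{s}{V(s)}\dd s.
\]
The space is non-parabolic if $F_x(1)<\infty$. If moreover $\nu_x<\infty$, let
\[
\bist_x:=\big(N(N-2)\nu_xG_x\big)^{\frac1{2-N}}.
\]
This is a constant multiple of the function used in \cite{HP}. By \cite{HP}, $|\nabla\bist_x|$ has a canonical upper semicontinuous representative, which is at most $1$. With $\theta(s):=V(s)/(\nu_xs^N)\in(0,1]$, define
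\[
I_x(r):=r^{N-2}\int_r^\infty\Big(\frac1{\theta(s)}-1\Big)s^{1-N}\dd s=\nu_xr^{N-2}F_x(r)-\frac1{N-2}.
\]

\begin{theorem}[Gradient deficit and volume deficit]\label{thm:vol}
Let $(X,\dist,\m)$ be a non-parabolic $\RCD(0,N)$ space with $\nu_x<\infty$. There is $C=C(N)$ such that for all $r>0$
\begin{equation}\label{twosided}
C^{-1}\min\{1,I_x(r)\}\le1-\max_{\dist(x,y)=r}|\nabla\bist_x|(y)\le C\min\{1,I_x(r)\}
\end{equation}
and
\begin{equation}\label{W12}
\fint_{B_r(x)}|\nabla(\bist_x-\dist_x)|^2\dd\m\le CI_x(r).
\end{equation}
\end{theorem}

\begin{corollary}[Almost rigidity without a growth hypothesis]\label{cor:cone}
For all $N>2$ and $\eps>0$ there is $\delta=\delta(N,\eps)>0$ with the following property. If $X$ is as in Theorem \ref{thm:vol} and $|\nabla\bist_x|(y)\ge1-\delta$ for some $y$ with $r=\dist(x,y)>0$, then $(X,r^{-1}\dist,(\nu_xr^N)^{-1}\m,x)$ is $\eps$-pmGH close to an $N$-metric measure cone over an $\RCD(N-2,N-1)$ space, pointed at its pole.
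\end{corollary}

A bound on $F_x(1)$ gives the lower bound $\nu_x\ge1/((N-2)F_x(1))$, which converts the normalization of \cite{HP} into ours. So the question of Honda and Peng has a positive answer. Their $L^\infty$ and $W^{1,p}$ conclusions follow from \eqref{W12}, since $\bist_x-\dist_x$ is $2$-Lipschitz and vanishes at $x$.

The estimate in Theorem \ref{thm:smooth} is the case $\nu_x=\omega_n$, $L=1$ of the next result.

\begin{theorem}[Optimal rate on non-collapsed spaces]\label{thm:nc}
Let $(X,\dist,\haus^n)$ be a non-parabolic non-collapsed $\RCD(0,n)$ space, $n\ge3$. Suppose that
\[
(\nu_x/\omega_n)^{\frac1{n-2}}\,|\nabla\bist_x|(y)\ge1-\delta,\qquad r=\dist(x,y)>0,\quad\delta>0.
\]
Then $\Theta_x(Lr)\le C(n)\Omega_n(L^{n-2}\delta)$ for every $L\ge1$ with $L^{n-2}\delta\le1$.
\end{theorem}

It rests on a quantitative form of Colding's volume stability theorem \cite{C97}, which does not involve the Green function. On a non-collapsed space, put
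\begin{equation}\label{defE}
e_p(s):=1-\frac{\haus^n(B_s(p))}{\omega_ns^n},\qquad
\E_p(r):=1-\int_X\frac{e^{-\dist_p^2/4r^2}}{(4\pi r^2)^{n/2}}\dd\haus^n=c_n\int_0^\infty e_p(rt)\,t^{n+1}e^{-t^2/4}\dd t,
\end{equation}
where $c_nt^{n+1}e^{-t^2/4}\dd t$ is a probability measure. Both functions are non-decreasing, with values in $[0,1]$.

\begin{theorem}[Quantitative volume stability]\label{thm:stab}
On a non-collapsed $\RCD(0,n)$ space with $n\ge3$, for all $x$ and $0<r\le R$,
\begin{equation}\label{stab}
\Theta_x(r)\le C(n)\,r^2\left(\int_r^R\frac{\E_x(s)}{s^3}\dd s+\frac{\sqrt{\E_x(R)}}{R^2}\right).
\end{equation}
\end{theorem}

\begin{corollary}[Linear volume sphere theorem]\label{cor:sphere}
If $(Y,\dist,\haus^n)$ is a non-collapsed $\RCD(n-1,n)$ space, $n\ge2$, and $\haus^n(Y)=(1-\eps)\haus^n(\mathbb S^n)$, then $\dist_{\rm GH}(Y,\mathbb S^n)\le C(n)\eps$.
\end{corollary}

Round spheres of radius slightly less than $1$ show that this is optimal. For manifolds, the qualitative statement is due to Colding \cite{C96}, and a bound $C\eps^{\beta(n)}$ is due to Aubry \cite{Au}. Kim and Park \cite{KP} bound the volume deficit linearly by an averaged gradient deficit when $\mathrm{Ric}\ge n-1$. Corollary \ref{cor:sphere} raises the exponent in their Corollary 1.2 to $1$.

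We do not obtain a Gromov--Hausdorff rate in Corollary \ref{cor:cone} for general cones. Subsection \ref{sec:wedge} shows that no such rate can be better than $\delta^{1/(N-1)}$.

\subsection{Outline of the proofs and organization of the paper}
Section \ref{sec:pre} collects known tools. Section \ref{sec:green} proves Theorem \ref{thm:vol}. As in \cite{HP}, the weak Harnack inequality spreads the information at one point over a ball. An integration by parts then bounds $\bist_x^{2-N}-\dist_x^{2-N}$ on average. This function is the Green potential of the defect in the Laplacian comparison theorem, a fact used in the smooth case in \cite{HLZ}.

Section \ref{sec:euc} proves Theorem \ref{thm:stab} in three steps.
\begin{enumerate}
\item A harmonic chart distorts distances by at most a constant times the $L^1$ error of its Gram matrix. The proof uses a linearized Bianchi identity, tested against the vector field familiar from the monotonicity formula for stationary harmonic maps. The idea that radial information at the points of a line controls the direction of that line comes from the sharp cone splitting of Cheeger, Jiang and Naber \cite{CJN}.
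\item There are charts with error $O(\sqrt\E)$. As in \cite{CJN,BP}, they are differences of almost conical functions.
\item The part of the error of size $\sqrt\E$ is harmonic, and its linearized curvature changes only by $O(\E)$ from one scale to the next. A Campanato iteration then gives \eqref{stab}.
\end{enumerate}
The four regimes of $\Omega_n$ come from comparing the weight $s^{1-n}$ in $I_x$ with the two terms of \eqref{stab}. Section \ref{sec:ex} contains the examples.

\section{Preliminary}\label{sec:pre}
\subsection{Notation and convention}
Constants $C,c>0$ and those in $O(\cdot)$ depend only on the dimension bound, unless indicated otherwise. We write $a\simeq b$ for $C^{-1}a\le b\le Ca$. Balls $B_r$ are centered at $x$, and $\partial B_r:=\{\dist_x=r\}$. Laplacians are understood as measures. The Euclidean Laplacian is $\Delta_0$, and repeated indices are summed.

\subsection{Analytic inequalities on $\RCD(0,N)$ spaces}
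We use freely the Bishop--Gromov, Poincar\'e and Sobolev inequalities, Gaussian heat kernel bounds \cite{JLZ}, and the stability of Laplacians and gradients under pmGH convergence \cite{AH}. We also need the following facts.

\smallskip\noindent\textbf{(A1) Laplacian comparison} \cite{Gi15}. The measure $\sigma_p:=2N\m-\Delta\dist_p^2$ is non-negative. If $W(s):=\m(B_s(p))\le\nu s^N$ for all $s$, then integration by parts gives
\begin{equation}\label{mass}
\int(R^2-\dist_p^2)_+\dd\sigma_p=(4N+8)\int_0^RsW(s)\dd s-4R^2W(R)\le4R^2\big(\nu R^N-W(R)\big).
\end{equation}

\noindent\textbf{(A2) Interior estimates} \cite{BB,J,MN}. There are cut-off functions with bounded gradient and Laplacian. Fix $R<R'$. If $w$ is subharmonic on $B_{R'}$, then $\sup_{B_R}w$ and $\Delta w(B_R)/\m(B_R)$ are at most $C(N,R,R')\fint_{B_{R'}}|w|$. If $\Delta f$ is constant on $B_{R'}$, then $|f|+|\nabla f|\le C(N,R,R')(\fint_{B_{R'}}|f|+|\Delta f|)$ on $B_R$. A positive harmonic function $f$ on $B_{2R}(p)$ satisfies $|\nabla\log f|\le C/R$ on $B_R(p)$.

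\smallskip\noindent\textbf{(A3) Weak Harnack inequality.} Let $q:=N/(N-1)$. If $w\ge0$ is superharmonic on $B_{2R}(p)$, then
\[
\Big(\fint_{B_R(p)}w^q\dd\m\Big)^{1/q}\le C\operatorname*{ess\,inf}_{B_R(p)}w.
\]
Indeed Moser's iteration gives every exponent below $N/(N-2)$; see \cite[Theorem 8.18]{GT} and \cite{BB}. A point $x$ with $\nu_x<\infty$ has zero capacity. Hence, by truncation, this inequality and the minimum principle also apply to non-negative functions which are superharmonic away from $x$.

\smallskip\noindent\textbf{(A4) Bochner inequality} \cite{Gi18}. On the vector space of functions with constant Laplacian on an open set,
\[
Q(f):=\tfrac12\Delta|\nabla f|^2-\tfrac1N(\Delta f)^2\m
\]
is a non-negative measure-valued quadratic form. In particular $Q(f\pm f')\le2Q(f)+2Q(f')$. For harmonic $f,f'$ we have $|\Hess f|^2\m\le Q(f)$ and $|\nabla\langle\nabla f,\nabla f'\rangle|\le|\Hess f||\nabla f'|+|\Hess f'||\nabla f|$.

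\smallskip\noindent\textbf{(A5) Measure data.} Let $B$ be a ball of fixed radius $R$, with $\m(B)\simeq1$, in a space of diameter larger than $10R$. If $v\in W^{1,2}_0(B)$ and $\Delta v$ has total variation $M$, then $\|v\|_{W^{1,1}(B)}\le C(N,R)M$. This is the argument of \cite{BG}. Testing with truncations of $v$ gives $\int_{\{|v|<k\}}|\nabla v|^2\le kM$. The Sobolev inequality gives $\m(|v|>k)\le C(M/k)^{N/(N-2)}$, and therefore $\m(|\nabla v|>t)\le C(M/t)^{N/(N-1)}$.

\subsection{Green function}
On a non-parabolic space, $G(p,z)\simeq F_p(\dist(p,z))$ and $|\nabla\log G_p|\le C/\dist_p$; see \cite{BS} and \cite[Section 3]{HP}. By volume doubling, $s^2/V(s)\le CF_x(s)$ and $F_x(s/2)\le CF_x(s)$.

Assume $\nu_x<\infty$ and write
\[
\bist:=\bist_x,\qquad g:=\bist^{2-N},\qquad\psi:=1-|\nabla\bist|^2.
\]
The following is proved in \cite[Section 3]{HP}. The function $\bist$ is $1$-Lipschitz, $\bist\le\dist_x$, and $\Delta\bist^2=2N|\nabla\bist|^2$. The function $\psi g\ge0$ is superharmonic on $X\setminus\{x\}$, and its value at each point is its essential lower limit there.

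\subsection{Harmonic charts on non-collapsed spaces}
Let $\m=\haus^n$ and $\E:=\E_x$. If $\E(1)\to0$ along a sequence of spaces, then they converge to $\R^n$ in the pmGH sense \cite{C97,DG18}. For a harmonic map $u=(u_1,\dots,u_n)$, set
\[
E^u_{ij}:=\langle\nabla u_i,\nabla u_j\rangle,\qquad h^u:=\mathrm{Id}-E^u,\qquad\mu^u:=\Delta E^u.
\]
By (A4), the matrix-valued measure $\mu^u$ is positive semidefinite.

\begin{definition}[Chart]
An \emph{$\eta$-chart at scale $r$} is a harmonic map $u:B_{32r}\to\R^n$ with $u(x)=0$ and $\fint_{B_{32r}}|h^u|\dd\m\le\eta$. We let $a(r)$ be the infimum of all $\eta$ for which one exists.
\end{definition}

We use the canonical Reifenberg theorem of \cite{CJN}; see \cite{BNS,HP2} for the $\RCD$ setting.

\smallskip\noindent\textbf{(R)} \emph{For $\kappa\in(0,\frac12)$ there is $\eta_0(n,\kappa)>0$ such that the following holds. If $\E(1)\le\eta_0$ and $u$ is an $\eta_0$-chart at scale $1$, then $u|_{B_{16}}$ is a homeomorphism onto an open set containing $D_{15}$, and on $B_{16}$}
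\[
\big||u(p)-u(p')|-\dist(p,p')\big|\le\kappa,\qquad\dist(p,p')\le C|u(p)-u(p')|^{1-\kappa}.
\]
We fix $\kappa:=(q-1)/(4n)$, with $q$ as in (A3). We often identify $D_{15}$ with its preimage in $B_{16}$.

The space $X$ is rectifiable, so the area and coarea formulas hold \cite{MN,GP,AK}. Thus Lebesgue measure on $D_{15}$ is $J\m$, where $J:=(\det E^u)^{1/2}$. For a unit vector $v$, the composition of $u$ with the projection onto $v^\perp$ has coarea factor $J_v:=(\det E^u|_{v^\perp})^{1/2}$.

\section{Green function and volume deficit}\label{sec:green}
The statements in this section are invariant under rescaling $\dist$ and $\m$. Write $I:=I_x$ and $F:=F_x$. Since $\theta$ is non-increasing, $I$ is non-decreasing, and
\begin{equation}\label{Iprop}
1-\theta(r)\le(N-2)I(r),\qquad I(Lr)\le L^{N-2}I(r)\quad(L\ge1).
\end{equation}

\subsection{The potential of the comparison defect}
Let $k:=g-\dist_x^{2-N}\ge0$.

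\begin{lemma}\label{lem:k}
We have $\fint_{B_r\setminus B_{r/2}}k\dd\m\simeq r^{2-N}I(r)$.
\end{lemma}
\begin{proof}
Normalize $r=\nu_x=1$ and let $A:=B_1\setminus B_{1/2}$. Since $X$ is unbounded, $\m(A)\simeq V(1)$.

By (A1), $\sigma:=\Delta\dist_x^{2-N}$ is a non-negative measure on $X\setminus\{x\}$. Put $\alpha(s):=1-V'(s)/(Ns^{N-1})$. For a Lipschitz function $\zeta$ with compact support in $(0,\infty)$,
\[
\int\zeta(\dist_x)\dd\sigma=(N-2)\int\zeta's^{1-N}V'\dd s=-N(N-2)\int\zeta'\alpha\dd s.
\]
So $\alpha$ is non-decreasing. Since $1-\theta(s)=Ns^{-N}\int_0^st^{N-1}\alpha(t)\dd t$, we get $\alpha(0^+)=0$ and, for a.e.\ $s$,
\begin{equation}\label{alpha}
\sigma(B_s)=N(N-2)\alpha(s),\qquad1-\theta(s)\le\alpha(s)\le2\big(1-\theta(2s)\big).
\end{equation}
Cutting off radially near $x$ and using $\alpha(0^+)=0$, we see that $\Delta\dist_x^{2-N}=\sigma-N(N-2)\delta_x$ against compactly supported Lipschitz functions on $X$.

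Let $U(z):=\fint_AG(z,\cdot)\dd\m$. This function is locally Lipschitz, and $-\Delta U=\chi_A/\m(A)$. Moreover
\begin{equation}\label{U}
U\simeq F(\max\{1,\dist_x\}).
\end{equation}
Indeed, the lower bound, and the upper bound outside $B_2$, follow from $G(z,\cdot)\simeq F_z(\dist_z)$ and doubling. For $z\in B_2$, use in addition
\[
\int_{B_3(z)}F_z(\dist_z)\dd\m=\tfrac92+\m(B_3(z))F_z(3)\le CV(1)F(1).
\]

Apply Green's identity to $U$ and $\dist_x^{2-N}$, with a radial cut-off supported in $B_{2R}$ and equal to $1$ on $B_R$. By \eqref{U} and (A2), the terms containing its gradient are bounded by $CF(R)R^{-N}V(2R)$, which tends to $0$ as $R\to\infty$. Hence
\[
\fint_A\dist_x^{2-N}\dd\m=N(N-2)U(x)-\int U\dd\sigma=\fint_Ag\dd\m-\int U\dd\sigma.
\]
By \eqref{U}, Fubini's theorem, \eqref{alpha} and doubling,
\[
\fint_Ak\dd\m=\int U\dd\sigma\simeq\int_1^\infty\frac{s\,\alpha(s)}{V(s)}\dd s\simeq\int_1^\infty\frac{s(1-\theta(s))}{V(s)}\dd s=I(1).\qedhere
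\]
\end{proof}

\subsection{Two-sided gradient estimate}
\begin{proof}[Proof of Theorem \ref{thm:vol}]
Normalize $r=\nu_x=1$ and keep $A=B_1\setminus B_{1/2}$. Note that a bound $F(1)\le C$ implies $V(1)\simeq1$ and $1\le g\le C$ on $A$, and hence $k\simeq\dist_x-\bist$ on $A$.

\textbf{Step 1: the lower bound in \eqref{twosided}.} Let $y\in\partial B_1$ and $\delta:=1-|\nabla\bist|(y)$. We may assume $\delta\le\frac12$. Since $|\nabla\bist|\le C\bist/\dist_x$, we have $g(y)\le C$, so $F(1)\le C$. We also have $g\ge2^{2-N}$ on $B_2$. Thus (A3) gives
\begin{equation}\label{avpsi}
\fint_{B_2}\psi\dd\m\le C\fint_{B_2}\psi g\dd\m\le C\psi(y)g(y)\le C\delta.
\end{equation}
Testing $\Delta(\dist_x^2-\bist^2)\le2N\psi\m$ with $(1-\dist_x^2)_+$ gives
\begin{equation}\label{test}
\int_{B_1}\dist_x\big(\dist_x-\bist\langle\nabla\bist,\nabla\dist_x\rangle\big)\dd\m\le\frac N2\int_{B_1}\psi\dd\m\le C\delta.
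\end{equation}
The bracket is at least $\dist_x-\bist\ge0$. So $\fint_Ak\dd\m\le C\delta$, and Lemma \ref{lem:k} gives $I(1)\le C\delta$.

\textbf{Step 2: the upper bound in \eqref{twosided}.} We may assume $I(1)\le1$, so that $F(1)\le C$. Take a cut-off function $\phi\ge0$ supported in $A$, equal to $1$ on a ball of radius $1/16$, with $|\Delta\phi|\le C$. By \eqref{mass}, \eqref{Iprop} and Lemma \ref{lem:k},
\[
2N\int\phi\psi\dd\m=\int\phi\dd\sigma_x+\int(\dist_x^2-\bist^2)\Delta\phi\dd\m\le C(1-\theta(2))+C\int_Ak\dd\m\le CI(1).
\]
Since $g\ge1$ on $\partial B_1$, the minimum principle gives
\[
\min_{\partial B_1}\big(1-|\nabla\bist|\big)\le\min_{\partial B_1}\psi g\le\inf_A\psi g\le CI(1).
\]

\textbf{Step 3: proof of \eqref{W12}.} We may assume that $I(1)$ is small. For $s\le1$, Step 2 gives a point of $\partial B_s$ where $1-|\nabla\bist|\le CI(s)\le CI(1)$. So \eqref{test} holds at scale $s$ with $\delta=CI(1)$. Considering separately the two signs of $\langle\nabla\bist,\nabla\dist_x\rangle$, we find
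\[
|\nabla(\bist-\dist_x)|^2\le2\big(1-\langle\nabla\bist,\nabla\dist_x\rangle\big)\le\frac4{\dist_x}\big(\dist_x-\bist\langle\nabla\bist,\nabla\dist_x\rangle\big).
\]
Hence $\int_{B_s\setminus B_{s/2}}|\nabla(\bist-\dist_x)|^2\dd\m\le CI(1)s^N$. Sum over $s=2^{-j}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Take a sequence of normalized spaces with $\delta\to0$. By \eqref{twosided} and \eqref{Iprop}, $V(s)\to s^N$ for every $s$. So a subsequence converges to a pointed $\RCD(0,N)$ space with $V(s)\equiv s^N$, which is an $N$-metric measure cone by \cite{DG16}.
\end{proof}

\section{Almost rigidity to Euclidean space}\label{sec:euc}
In this section $\m=\haus^n$ and $n\ge3$. We drop the superscript $u$ when no confusion can arise.

\subsection{Linear distortion estimate}
For a chart as in (R), $|h|\le C$ on $B_{24}$ by (A2). Therefore
\begin{equation}\label{jac}
J=1-\tfrac12\tr h+O(|h|^2),\qquad J_v=J+\tfrac12h(v,v)+O(|h|^2).
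\end{equation}

\begin{lemma}\label{lem:id}
For a chart as in \textup{(R)} and $\phi\in C_c^\infty(D_{15})$,
\begin{align}
\int\phi\dd\mu_{ij}&=-\int h_{ij}\Delta_0\phi\dd\m+O\Big(\int|h|^2|D^2\phi|\dd\m\Big),\label{id1}\\
\int\big(h_{ij}-\tfrac12(\tr h)\delta_{ij}\big)\partial_j\phi\dd\m&=O\Big(\int|h|^2|D\phi|\dd\m\Big).\label{id2}
\end{align}
Consequently, for $Y\in C_c^\infty(D_{15},\R^n)$,
\begin{equation}\label{bianchi}
\int\big(\partial_jY_i-\tfrac12(\operatorname{div}Y)\delta_{ij}\big)\dd\mu_{ij}=O\Big(\int|h|^2|D^3Y|\dd\m\Big).
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{id1} follows from $\mu=-\Delta h$ and $\Delta(\phi\circ u)=\Delta_0\phi-h_{kl}\partial_k\partial_l\phi$. Since $u_i$ is harmonic, $\int(\partial_i\phi-h_{ij}\partial_j\phi)\dd\m=0$. By the area formula, $\int\partial_i\phi\,J\dd\m=0$. Subtracting and using \eqref{jac} gives \eqref{id2}. For \eqref{bianchi}, apply \eqref{id1} to each entry, and then \eqref{id2} with $\phi=\Delta_0Y_i$.
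\end{proof}

\begin{proposition}[Linear distortion]\label{prop:dist}
There is $\eta_1(n)>0$ such that, if $\E(1)\le\eta_1$ and $u$ is an $\eta$-chart at scale $1$ with $0<\eta\le\eta_1$, then
\begin{equation}\label{distortion}
\big||u(p)-u(p')|-\dist(p,p')\big|\le C\eta\qquad\text{for all }p,p'\in B_4.
\end{equation}
In particular $\Theta_x(r)\le Ca(r)$ whenever $\E(r)\le\eta_1$.
\end{proposition}
\begin{proof}
The last assertion follows from \eqref{distortion} and (R) by scaling, and is trivial if $a(r)\ge\eta_1$.

For each unit vector $v$, the function $E(v,v)-1$ is subharmonic. So $E\le(1+C\eta)\mathrm{Id}$ on $B_{24}$ by (A2). After dividing $u$ by $(1+C\eta)^{1/2}$, we may assume that
\[
0\le h\le\mathrm{Id}\ \text{ on }B_{24},\qquad\int_{B_{24}}|h|\dd\m+\tr\mu(B_{16})\le C\eta.
\]
Then $u$ is $1$-Lipschitz on $B_4$, and it remains to bound $\dist(p,p')$ from above. Since $\tr h\ge0$ is superharmonic and $q\le2$, (A3) gives $\int_{B_{12}}|h|^2\dd\m\le C\eta^q$.

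\textbf{Step 1: two integral inequalities.} For $z\in D_7$ and $0<\rho\le1$, put
\[
s(y):=(|y-z|^2+\rho^2)^{1/2},\qquad\Lambda(z,\rho):=\int_{D_{10}}|h|^2s^{-n}\dd\m.
\]
Fix $\chi\in C_c^\infty(D_{10},[0,1])$ with $\chi=1$ on $D_9$. The field $Y=\chi s^{2-n}(y-z)$ satisfies $|D^3Y|\le Cs^{-n}$, and on $D_9$
\[
DY-\tfrac12(\operatorname{div}Y)\mathrm{Id}=-(n-2)s^{-n}\Big((y-z)\otimes(y-z)+\tfrac{\rho^2}2\mathrm{Id}\Big).
\]
Outside $D_9$ we have $|DY|\le C$. So \eqref{bianchi} gives
\begin{equation}\label{mono}
\int_{D_9}s^{-n}\dd\mu(y-z,y-z)+\int_{D_9}\rho^2s^{-n}\dd\tr\mu\le C\big(\eta+\Lambda(z,\rho)\big),
\end{equation}
where both terms on the left are non-negative. Next use \eqref{id1} with $\phi=\chi s^{2-n}$. Since $-\Delta_0s^{2-n}=n(n-2)\rho^2s^{-n-2}$ and $h\ge0$, every unit vector $v$ satisfies
\begin{equation}\label{green}
\rho^{-n}\int_{D_{2\rho}(z)}h(v,v)\dd\m\le C\int_{D_9}s^{2-n}\dd\mu(v,v)+C\big(\eta+\Lambda(z,\rho)\big).
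\end{equation}

\textbf{Step 2: the quadratic error.} We claim that
\begin{equation}\label{Lam}
\Lambda(z,\rho)\le\eta\qquad\text{for all }z\in D_7,\ \eta^2\le\rho\le1.
\end{equation}
We have $\Lambda(z,1)\le C\eta^q\le\eta$. Also $\Lambda(z,\cdot)$ is non-increasing and $\Lambda(z,\rho/2)\le2^n\Lambda(z,\rho)$. So it is enough to deduce \eqref{Lam} from $\Lambda(z,\rho)\le2^n\eta$.

Under this assumption, \eqref{mono} gives $\tr\mu(D_r(z))\le C\eta r^{n-2}$ for all $r\in[\rho,1]$. Summing over dyadic annuli in \eqref{green}, we get
\[
r^{-n}\int_{D_r(z)}\tr h\dd\m\le C\eta|\log\eta|\qquad(\rho\le r\le1).
\]
Since $J\le1$, we have $\m(D_r(z))\ge\omega_nr^n$. So the essential infimum of $\tr h$ on $D_r(z)$ is at most $C\eta|\log\eta|$. By (R), $D_r(z)$ lies in the metric ball of radius $\min\{Cr^{1-\kappa},2\}$ about $u^{-1}(z)$. Applying (A3) on that ball gives
\[
r^{-n}\int_{D_r(z)}|h|^2\dd\m\le Cr^{-n\kappa}\big(\eta|\log\eta|\big)^q\le C\eta^{\frac{q+1}2}|\log\eta|^q,
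\]
because $r\ge\eta^2$ and $2n\kappa=(q-1)/2$. Summing over dyadic $r$ yields $\Lambda(z,\rho)\le C\eta^{\frac{q+1}2}|\log\eta|^{q+1}$. This is at most $\eta$ if $\eta_1$ is small, since $q>1$.

\textbf{Step 3: integration along a segment.} From now on $\rho:=\eta^2$. Write $u(p')-u(p)=\ell v$ with $|v|=1$ and $\ell\ge0$. If $\ell<\rho$, then $\dist(p,p')\le C\eta$ by (R). So assume $\ell\ge\rho$.

Put $z_t:=u(p)+tv$, which lies in $D_7$ for $t\in[-2,\ell+2]$, and let $s_t$ be the function $s$ with center $z_t$. For every $y\in D_9$ we claim the matrix inequality
\begin{equation}\label{matrix}
\Big(\int_0^\ell s_t^{2-n}\dd t\Big)v\otimes v\le C\,\mathrm{Id}+C\int_{-2}^{\ell+2}s_t^{-n}(y-z_t)\otimes(y-z_t)\dd t.
\end{equation}
This is clear if $y$ has distance at least $1$ from $\{z_t:0\le t\le\ell\}$. Otherwise $y=z_\tau+w$ with $\tau\in[-1,\ell+1]$, $w\perp v$ and $|w|\le1$. Put $\beta^2:=|w|^2+\rho^2\le2$, and restrict the integral on the right to $[\tau-1,\tau+1]$. The mixed terms are odd in $t-\tau$ and cancel. So that integral is at least
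\[
\Big(\int_{-1}^1\frac{t^2\dd t}{(t^2+\beta^2)^{n/2}}\Big)v\otimes v\ge c\Big(\int_{-1}^1\frac{\dd t}{(t^2+\beta^2)^{n/2-1}}\Big)v\otimes v.
\]
Here we used that $\int_{-1}^1\beta^2(t^2+\beta^2)^{-n/2}\dd t\le C\beta^{3-n}$, while the range $\beta/4\le t\le\beta/2$ contributes at least $c\beta^{3-n}$ to the left integral. The range $|t-\tau|\ge1$ contributes at most $C$ to the left side of \eqref{matrix}, so the claim follows.

Pair \eqref{matrix} with the positive semidefinite measure $\mu$. By \eqref{mono} and \eqref{Lam},
\[
\int_0^\ell\int_{D_9}s_t^{2-n}\dd\mu(v,v)\dd t\le C\eta.
\]
Then \eqref{green} and \eqref{Lam} give
\[
\int_0^\ell\rho^{-n}\int_{D_{2\rho}(z_t)}\big(h(v,v)+|h|^2\big)\dd\m\dd t\le C\eta.
\]
Let $Z$ be the union of the segments $S_w:=\{z_t+w:0\le t\le\ell\}$ over $w\perp v$ with $|w|<\rho$. Each point of $Z$ lies in $D_{2\rho}(z_t)$ for a set of $t\in[0,\ell]$ of measure at least $\rho$. Hence
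\[
\int_Z\big(h(v,v)+|h|^2\big)\dd\m\le C\eta\rho^{n-1}.
\]

\textbf{Step 4: a short curve.} By the coarea and area formulas and \eqref{jac},
\[
\int_{\{w\perp v,\ |w|<\rho\}}\haus^1\big(u^{-1}(S_w)\big)\dd w=\int_ZJ_v\dd\m\le\omega_{n-1}\rho^{n-1}\ell+C\eta\rho^{n-1}.
\]
So some arc $u^{-1}(S_w)$ has $\haus^1$-measure at most $\ell+C\eta$. By (R), its endpoints are within $C\rho^{1-\kappa}\le C\eta$ of $p$ and $p'$. Therefore $\dist(p,p')\le\ell+C\eta$.
\end{proof}

\subsection{Existence of charts}
\begin{proposition}\label{prop:exist}
If $\eps:=\E(1)$ is small enough depending on $n$, then there is a harmonic map $\hat u:B_{32}\to\R^n$ with $\hat u(x)=0$ and
\[
\fint_{B_{32}}|h^{\hat u}|^2\dd\m+\tr\mu^{\hat u}(B_{32})\le C_1^2\eps,\qquad C_1=C_1(n).
\]
In particular $\hat u$ is a $C_1\sqrt\eps$-chart at scale $1$.
\end{proposition}
\begin{proof}
We may assume $\eps>0$, since otherwise $X=\R^n$.

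\textbf{Step 1: other base points.} Let $\gamma_t(s):=(4\pi t)^{-n/2}e^{-s^2/4t}$, and let $p_t$ be the heat kernel. By (A1), $\gamma_t(\dist_z)$ is a subsolution of the heat equation for every $z$. Therefore
\[
\gamma_1(\dist(x,z))\le\int p_{3/4}(x,y)\,\gamma_{1/4}(\dist(y,z))\dd\m(y).
\]
Integrating in $z$ gives $\int p_{3/4}(x,y)\E_y(\frac12)\dd\m(y)\le\eps$. By \eqref{defE} and the monotonicity of $e_y$, we have $e_y(512)\le C\E_y(\frac12)$. The Gaussian lower bound now yields
\[
\int_{B_2}e_y(512)\dd\m(y)\le C\eps.
\]
Fix a Gromov--Hausdorff approximation between $X$ and $\R^n$. By Chebyshev's inequality, we can choose $y_0:=x$ and $y_1,\dots,y_n\in B_2$ such that $e_{y_i}(512)\le C\eps$ for all $i$, and such that, for $i\ge1$, the image of $y_i$ is within $1/(100n)$ of the $i$-th unit vector.

\textbf{Step 2: almost conical functions.} Solve $\Delta f_i=2n$ on $B_{256}$ with boundary values $\dist_{y_i}^2$. By \eqref{mass} and (A5),
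\[
\|f_i-\dist_{y_i}^2\|_{W^{1,1}(B_{256})}\le C\eps.
\]
By (A2), $|\nabla f_i|\le C$ on $B_{128}$. Since $|\nabla\dist_{y_i}^2|^2=4\dist_{y_i}^2$, the function $w_i:=|\nabla f_i|^2-4f_i$ has $L^1(B_{128})$-norm at most $C\eps$. But $\Delta w_i=2Q(f_i)\ge0$, so $Q(f_i)(B_{64})\le C\eps$ by (A2).

\textbf{Step 3: the chart.} The functions $v_i:=(f_0-f_i)/2$, $1\le i\le n$, are harmonic, and $Q(v_i)(B_{64})\le C\eps$ by (A4). Let $\bar E:=\fint_{B_{32}}E^v\dd\m$. By (A4) and the Poincar\'e inequality, $\fint_{B_{32}}|E^v-\bar E|^2\dd\m\le C\eps$.

Along any sequence with $\eps\to0$, the $v_i$ subconverge in $W^{1,2}(B_{32})$ to affine functions, whose gradients are the limits of the points $y_i$. Thus $\frac12\mathrm{Id}\le\bar E\le2\,\mathrm{Id}$ for small $\eps$. Take $\hat u:=\bar E^{-1/2}(v-v(x))$.
\end{proof}

\subsection{Linearized curvature and decay}
For a symmetric matrix field $T$ on $\R^n$, put
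\[
\mathsf R(T)_{ijkl}:=\partial_i\partial_kT_{jl}+\partial_j\partial_lT_{ik}-\partial_i\partial_lT_{jk}-\partial_j\partial_kT_{il}.
\]
By Saint-Venant's compatibility theorem, a polynomial field $T$ has $\mathsf R(T)=0$ if and only if $T=D\Xi+D\Xi^{T}$ for a polynomial vector field $\Xi$, of degree at most one more. The operator $\mathsf R$ also annihilates $D\Xi+D\Xi^T$ for every smooth $\Xi$.

Fix a radial $\varphi\in C_c^\infty(D_1)$ with integral $1$, and put $\varphi_r:=r^{-n}\varphi(\cdot/r)$. For a chart $u$, define
\[
K(u,r)_{ijkl}:=\int_{B_{2r}}\big(h_{jl}\,\partial_i\partial_k\varphi_r+h_{ik}\,\partial_j\partial_l\varphi_r-h_{jk}\,\partial_i\partial_l\varphi_r-h_{il}\,\partial_j\partial_k\varphi_r\big)\dd\m,
\]
where the derivatives of $\varphi_r$ are evaluated at $u$. This tensor scales like a curvature. Its norm does not change when $u$ is composed with an orthogonal map.

\begin{lemma}\label{lem:comp}
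Let $M\ge1$ and $0<\lambda<1$. Suppose that $\E(1)\le\eps$, with $\eps>0$ small depending on $n,M,\lambda$. If $u,u'$ are $M\sqrt\eps$-charts at scale $1$, then, with $C=C(n,M,\lambda)$:
\begin{enumerate}
\item $\int_{B_2}|h^u|^2\dd\m+\tr\mu^u(B_2)\le C\eps$;
\item $\big||K(u,1)|-|K(u',1)|\big|\le C\eps$;
\item $|K(u,\lambda)-K(u,1)|\le C\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat u$ be given by Proposition \ref{prop:exist}. By Proposition \ref{prop:dist} and polarization,
\[
u(p)\cdot u(p')=\hat u(p)\cdot\hat u(p')+O(\sqrt\eps)\qquad\text{on }B_4.
\]
Let $p'$ run over the preimages under $\hat u$ of the unit coordinate vectors. This gives a matrix $A$ with $AA^T=\mathrm{Id}+O(\sqrt\eps)$ and $Au=\hat u+O(\sqrt\eps)$. So, after composing $u$ with an orthogonal map and using (A2),
\begin{equation}\label{close}
|u-\hat u|+|\nabla(u-\hat u)|\le C\sqrt\eps\quad\text{on }B_3.
\end{equation}
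The same holds for $u'$.

(1) The first term is bounded by \eqref{close} and Proposition \ref{prop:exist}. For the second, use $Q(u_i)\le2Q(\hat u_i)+2Q(u_i-\hat u_i)$, together with \eqref{close} and (A2).

(2) Each component of $K(u,1)$ has the form $\int h^u_{ij}\Phi_{ij}(u)\dd\m$, with $\Phi\in C_c^\infty(D_1)$ symmetric. Since $\mathsf R$ annihilates symmetrized gradients, $\partial_j\Phi_{ij}=0$. Put $\xi:=u'-u$. By \eqref{close}, replacing $\Phi(u')$ by $\Phi(u)$ in $K(u',1)$ causes an error $O(\eps)$. Moreover
\[
h^{u'}_{ij}-h^u_{ij}=-\langle\nabla\xi_i,\nabla u_j\rangle-\langle\nabla\xi_j,\nabla u_i\rangle+O(\eps).
\]
Finally, since $u_j$ is harmonic and $\Phi$ is divergence free,
\[
\int\Phi_{ij}(u)\langle\nabla\xi_i,\nabla u_j\rangle\dd\m=-\int\xi_i\,\partial_k\Phi_{ij}(u)E^u_{jk}\dd\m=\int\xi_i\,\partial_k\Phi_{ij}(u)h^u_{jk}\dd\m=O(\eps).
\]

(3) The function $\varphi_\lambda-\varphi$ is radial with integral zero, so it equals $\Delta_0\zeta$ for some $\zeta\in C_c^\infty(D_1)$. By Proposition \ref{prop:dist}, $\varphi_\lambda(u)$ is supported in $B_{2\lambda}$. Apply \eqref{id1} to the functions $\partial_i\partial_k\zeta$ and use (1).
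\end{proof}

\begin{lemma}[One step of decay]\label{lem:decay}
There are $\lambda\in(0,\frac1{64})$, $\eps_0>0$ and $C$, depending only on $n$, with the following property. If $\eps:=\E(1)\in(0,\eps_0]$ and $u$ is a $C_1\sqrt\eps$-chart at scale $1$, then
\[
a(\lambda)\le\frac{\lambda^2}4\fint_{B_{32}}|h^u|\dd\m+C\big(|K(u,1)|+\eps\big).
\]
\end{lemma}
\begin{proof}
Fix $\lambda$, to be chosen below, and suppose that no $\eps_0$ and $C$ work. Then there is a sequence of spaces and charts, whose index we suppress, such that $\eps\to0$ and, with $\alpha:=\fint_{B_{32}}|h|\dd\m$,
\[
a(\lambda)>\tfrac14\lambda^2\alpha,\qquad|K(u,1)|+\eps=o(\alpha).
\]
Here we used the trivial bound $a(\lambda)\le C\lambda^{-n}\alpha$. Note that $\alpha\to0$. The spaces converge to $\R^n$, and by Proposition \ref{prop:dist} we may use the maps $u$ as approximations on $B_4$.

By Lemma \ref{lem:comp}(1) and (A5), $h$ differs from its harmonic replacement on $B_2$ by $O(\eps)=o(\alpha)$ in $L^1$. So, by (A2), there is a harmonic symmetric matrix field $H$ on $D_2$ such that, along a subsequence,
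\[
\|h/\alpha-H(u)\|_{L^1(B_{3/2})}\to0,\qquad\|H\|_{C^3(D_1)}\le C(n).
\]
Since $\int_{B_2}|h|^2\dd\m=o(\alpha)$, formula \eqref{id2} gives $\partial_jH_{ij}=\frac12\partial_i\tr H$ on $D_1$. By the mean value property,
\[
\mathsf R(H)(0)=\int\mathsf R(H)\varphi\dd y=\lim K(u,1)/\alpha=0.
\]

Let $P$ be the second order Taylor polynomial of $H$ at $0$. Then $\mathsf R(P)=0$, so $P=D\Xi+D\Xi^T$ for a polynomial field $\Xi$ of degree at most $3$. Moreover
\[
\Delta_0\Xi_i=\partial_jP_{ij}-\tfrac12\partial_i\tr P=0.
\]
Hence $\Delta(\Xi\circ u)=-h_{kl}\partial_k\partial_l\Xi$ tends to $0$ in $L^2(B_1)$. Let $\xi$ be the harmonic replacement of $\Xi\circ u$ on $B_1$. Then $\|\nabla(\xi-\Xi\circ u)\|_{L^2(B_1)}\to0$.

The map $\tilde u:=u+\alpha(\xi-\xi(x))$ is harmonic on $B_1$, vanishes at $x$, and satisfies
\[
\|h^{\tilde u}/\alpha-(H-P)(u)\|_{L^1(B_1)}\to0.
\]
Therefore $\limsup a(\lambda)/\alpha\le\sup_{D_{32\lambda}}|H-P|\le C_2(n)\lambda^3$. This is a contradiction if $\lambda$ was chosen with $C_2\lambda<\frac14$.
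\end{proof}

\subsection{Volume stability and almost rigidity}
\begin{proof}[Proof of Theorem \ref{thm:stab}]
We may assume $X\ne\R^n$, so that $\E>0$. Let $\eps_*(n)>0$ be so small that all the preceding results apply when $\E\le\eps_*$.

First suppose $\E(R)\le\eps_*$. Put $r_k:=\lambda^kR$ and $\eps_k:=\E(r_k)$. By Proposition \ref{prop:exist}, we can choose at each scale $r_k$ a $C_1\sqrt{\eps_k}$-chart $u_k$ which is also an $(a(r_k)+\eps_k)$-chart. Let $K_k:=|K(u_k,r_k)|$.

At scale $r_{k+1}$, both $u_k$ and $u_{k+1}$ are $C\sqrt{\eps_k}$-charts. So Lemma \ref{lem:comp}(3) at scale $r_k$ and Lemma \ref{lem:comp}(2) at scale $r_{k+1}$ give
\[
K_{k+1}\le K_k+C\eps_kr_k^{-2}.
\]
Lemma \ref{lem:decay} gives
\[
\frac{a(r_{k+1})}{r_{k+1}^2}\le\frac14\,\frac{a(r_k)}{r_k^2}+C\big(K_k+\eps_kr_k^{-2}\big).
\]
Since $K_0+a(R)R^{-2}\le CR^{-2}\sqrt{\E(R)}$, induction and the monotonicity of $\E$ yield
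\[
K_k+\frac{a(r_k)}{r_k^2}\le C\bigg(\frac{\sqrt{\E(R)}}{R^2}+\sum_{j<k}\frac{\eps_j}{r_j^2}\bigg)\le C\bigg(\frac{\sqrt{\E(R)}}{R^2}+\int_{r_k}^R\frac{\E(s)}{s^3}\dd s\bigg).
\]
If $r_{k+1}<r\le r_k$, then $a(r)\le Ca(r_k)$, and \eqref{stab} follows from Proposition \ref{prop:dist}.

Now suppose $\E(R)>\eps_*$. For every $R'\le R$ with $\E(R')\ge\eps_*$,
\begin{equation}\label{cut}
\frac{\eps_*}{2R'^2}\le\int_{R'}^R\frac{\E(s)}{s^3}\dd s+\frac{\sqrt{\E(R)}}{R^2}.
\end{equation}
If $\E(r)\ge\eps_*$, this with $R'=r$ proves \eqref{stab}, because $\Theta_x\le C$. Otherwise, by continuity, choose $R'\in(r,R)$ with $\E(R')=\eps_*$. Apply the first case with $R'$ in place of $R$, and use \eqref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nc}]
Rescale so that $Lr=1$, and put $\delta':=L^{n-2}\delta$, which we may assume small. Since $\nu_x\le\omega_n$ and $|\nabla\bist_x|\le1$, the hypothesis gives $1-\nu_x/\omega_n\le(n-2)\delta$ and $|\nabla\bist_x|(y)\ge1-\delta$. By Theorem \ref{thm:vol} and \eqref{Iprop}, $I_x(1)\le C\delta'$. As $e_x\le(n-2)\delta+1-\theta$, we get
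\[
\int_1^\infty e_x(s)s^{1-n}\dd s\le C\delta'.
\]
By a change of variables for $t\ge1$, and by monotonicity for $t<1$, it follows that $\int_1^\infty e_x(ts)s^{1-n}\dd s\le C\delta'\max\{1,t^{n-2}\}$. Hence, by \eqref{defE},
\begin{equation}\label{tail}
\int_1^\infty\E(s)s^{1-n}\dd s\le C\delta'.
\end{equation}
It remains to choose $R$ in \eqref{stab}, applied with $r=1$.
\begin{itemize}
\item If $n=3,4$, then $s^{-3}\le s^{1-n}$ for $s\ge1$. Letting $R\to\infty$ gives $\Theta_x(1)\le C\delta'$.
\item If $n=5$, then $\Theta_x(1)\le C(R\delta'+R^{-2})$. Take $R=\delta'^{-1/3}$.
\item If $n=6$, then by \eqref{tail} there is $R\in[1,\delta'^{-1/8}]$ with $\E(R)R^{-4}\le C\delta'/|\log\delta'|$. The integral in \eqref{stab} is at most $CR^2\delta'\le C\delta'^{3/4}$.
\item If $n\ge7$, take $R=1$. By \eqref{tail} and monotonicity, $\E(1)\le C\delta'$.
\end{itemize}
In each case $\Theta_x(1)\le C\Omega_n(\delta')$.
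\end{proof}

\begin{remark}\label{rem:H}
In the setting of \cite{HLZ}, the superharmonic function $k\ge0$ tends to $H$ at $x$. By (A3) and Lemma \ref{lem:k}, $I_x(r)\le CHr^{n-2}$. So Theorems \ref{thm:vol} and \ref{thm:nc} give $\Theta_x(r)\le C\Omega_n(Hr^{n-2})$ whenever $0<Hr^{n-2}\le1$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
We may assume that $\eps$ is small. The cone over $Y$ is a non-collapsed $\RCD(0,n+1)$ space \cite{K,DG18}, and $\E\equiv\eps$ at its pole $x$. Letting $R\to\infty$ in \eqref{stab} gives $\Theta_x(2)\le C\eps$.

Restrict a pointed Gromov--Hausdorff approximation to $Y=\partial B_1$ and project radially. This gives a map $\pi:Y\to\mathbb S^n$ with $C\eps$-dense image and
\[
|\pi(p)-\pi(p')|=2\sin\big(\dist_Y(p,p')/2\big)+O(\eps).
\]
So $\dist_Y(p,p')$ and $\dist_{\mathbb S^n}(\pi(p),\pi(p'))$ differ by $O(\eps)$ whenever one of them is at most $2\pi/3$. For a general pair, insert a midpoint in $Y$ to get one inequality. For the other, insert a point whose image is $C\eps$-close to a midpoint in $\mathbb S^n$.
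\end{proof}

\section{Examples}\label{sec:ex}
The first two subsections prove the second half of Theorem \ref{thm:smooth}. For four points of a metric space, let
\[
q(p_1,p_2,p_3,p_4):=\dist(p_1,p_3)^2+\dist(p_2,p_4)^2-\sum_{i\in\mathbb Z/4}\dist(p_i,p_{i+1})^2.
\]
In $\R^n$ this quantity is non-positive. Hence
\begin{equation}\label{quad}
q(p_1,p_2,p_3,p_4)\le Cr^2\Theta_x(r)\qquad\text{for }p_i\in B_r(x).
\end{equation}
We take $p_1,\dots,p_4$ to be the images under $\exp_x$ of $\frac r2v_1,\frac r2v_2,-\frac r2v_1,-\frac r2v_2$, where $v_1,v_2$ are orthonormal.

\subsection{Sharpness I: dimension at least four}
Let $M^n$ be the product of the Eguchi--Hanson space with $\R^{n-4}$. It is Ricci flat and not flat, and $\theta\ge\frac12$. Choose $x$ and $v_1,v_2$ spanning a plane of sectional curvature $K>0$. By the Taylor expansion of the distance in normal coordinates, $q=\frac43K(r/2)^4+O(r^5)$. So \eqref{quad} gives $\Theta_x(r)\ge cr^2$ for small $r$.

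Since the scalar curvature vanishes, $1-\theta(s)\le C\min\{s^4,1\}$. By the upper bound in \eqref{twosided}, for small $r$ there is $y\in\partial B_r$ with $1-|\nabla\bist_x|(y)\le\delta_r$, where
\[
\delta_r:=C\begin{cases}r^{n-2}&n=4,5,\\ r^4|\log r|&n=6,\\ r^4&n\ge7.\end{cases}
\]
In each case $\Omega_n(\delta_r)\le Cr^2$, and $\delta_r$ takes all small positive values.

\subsection{Sharpness II: dimension three}
For small $t>0$, consider the metric $\mathrm ds^2+f(s)^2g_{\mathbb S^2}$ on $\R^3$, with
\[
f(s):=(1-t)s+t\tanh s.
\]
It is smooth, complete and non-negatively curved. At the origin $x$ we have $\theta\ge(1-t)^2$. So, by \eqref{twosided}, some $y\in\partial B_1$ has $1-|\nabla\bist_x|(y)\le Ct$.

Take $r=1$. These metrics converge smoothly on compact sets to the flat one as $t\to0$, so both diagonals of the quadrilateral are minimizing and have length $1$. Measuring along Euclidean chords, each side has length at most $2^{-1/2}-ct$. Hence $q\ge ct$, and $\Theta_x(1)\ge ct$ by \eqref{quad}.

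\subsection{General cones}\label{sec:wedge}
For $N>2$ and small $t>0$, let
\[
X:=\{(s,w)\in\R^2:s\ge0,\ w\ge t(s-1)_+\},\qquad\m:=w^{N-2}\dd s\dd w,\qquad x:=(0,0).
\]
This is a closed convex subset of an $\RCD(0,N)$ weighted half-plane, so it is $\RCD(0,N)$. The part removed from the quadrant lies in $\{w<ts\}$. Hence $1-\theta\le Ct^{N-1}$, and by \eqref{twosided} some $y\in\partial B_3$ has $1-|\nabla\bist_x|(y)\le Ct^{N-1}$.

The ratio $\operatorname{diam}(\partial B_r)/r$ equals $\sqrt2$ at $r=1$ and is at most $\sqrt2-ct$ at $r=2$. On a metric cone pointed at its pole, this ratio is constant. So $(B_3,x)$ has pointed Gromov--Hausdorff distance at least $ct$ from the ball of radius $3$ about the pole of any cone.

Thus no rate in Corollary \ref{cor:cone} can be better than $\delta^{1/(N-1)}$. In particular the rates $\Omega_n$ do not extend to general cones. We do not know whether $\delta^{1/(N-1)}$ is the correct rate there.

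\end{document}
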